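# A short computer-free proof of Tyrrell's lower bound for cap sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit cap sets in $\mathbb F_3^n$ of size $\Omega(\gamma^n)$, where
$$\gamma=112^{1/6}\left(\tfrac{15}{28}(3+\sqrt3)\right)^{1/90}=2.21832\ldots.$$
This gives a short proof of Tyrrell's theorem, including its statement in dimension $56232$. The configurations that Tyrrell found by computer are replaced by a parity rule, and every step can be checked by hand.

## 1. Introduction

A *cap set*, or *cap*, is a subset of $\mathbb F_3^n$ in which $x+y+z=0$ implies $x=y=z$. Subsets and Cartesian products of caps are caps. We give a new proof of the following result.

**Theorem 1** (Tyrrell [3, Theorem 1.2]). *There is a cap in $\mathbb F_3^{56232}$ of size*
$$T=\binom{11}{7}^{141}\cdot 6^{572}\cdot 12^{572}\cdot 112^{8800}\cdot 37\cdot 142 .$$
*For all large $n$ there is a cap in $\mathbb F_3^n$ of size at least $T^{n/56232}=(2.218021\ldots)^n$.*

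### Previous work

The successive lower bounds for the exponential growth rate of the largest cap are as follows.

| Source | Rate | Main ingredient |
|---|---|---|
| Calderbank and Fishburn [1] | 2.2101 | unions of products of caps in $\mathbb F_3^6$ |
| Edel [2] | 2.2173 | such unions indexed by "admissible sets" of words |
| Tyrrell [3] | 2.2180 | admissible sets found by computer, and a third layer of products |
| Romera-Paredes et al. [4] | 2.2202 | an admissible set of 237,984 words found by program search |
| Zhai et al. [5] | 2.2203 | a longer admissible set found by program search |
| Naslund (see [6]) | 2.22175 | announced |
| Lu [6] | 2.2292 | a recursion on closed walks, with a computer certificate |

Ellenberg and Gijswijt [7] proved that the rate is less than $2.756$. The proofs in [3–6] all depend on computer-generated data and its verification. I know Naslund's bound only through the report in [6]. I am not aware of an earlier computer-free proof of Theorem 1.

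### What is new

Put $\theta=\frac{15}{28}(3+\sqrt3)=2.535\ldots$. We deduce Theorem 1 from the following explicit construction.

**Theorem 2.** *For every $r\ge1$ there is a cap in $\mathbb F_3^{90r}$ of size greater than $\frac12\,\theta^r\,112^{15r}$.*

The new ingredient is Lemma 3, a short parity argument that produces large admissible sets of arbitrary length. It replaces three parts of Tyrrell's proof:

- the 330-word set found by a SAT solver;
- the 37-word companion set, also found by computer;
- the "meta-extendable" construction that combines them.

Our constant is slightly larger than Tyrrell's and smaller than those of [4–6]. The contribution is the simplicity of the proof.

The remaining ingredients go back to Calderbank and Fishburn [1] and Edel [2], and also appear in [3]. They are extendable triples, the six-dimensional example in Lemma 4, and Step 1 of Section 4. We prove everything that we use. Two-state transfer matrices, like the one in Step 2, also occur in [6] for a different family.

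## 2. The parity lemma

A triple $(M,A_0,A_1)$ of caps in $\mathbb F_3^d$ with $|A_0|=|A_1|$ is *extendable* if
$$0\notin M+M+A_c\quad(c=0,1) \tag{E1}$$
and
$$0\notin M+A_0+A_1. \tag{E2}$$

Write $[m]=\{1,\dots,m\}$. For $X\subseteq[m]$ let $h_X(i)=|X\cap[i]|$, and define the *box*
$$P(X)=P_1\times\dots\times P_m\subseteq\mathbb F_3^{dm},\qquad
P_i=\begin{cases}M&\text{if } i\in X,\\ A_{h_X(i)\bmod 2}&\text{if } i\notin X.\end{cases}$$
In words, we put $M$ at the positions of $X$, and switch between $A_0$ and $A_1$ each time we pass one. For example, when $m=6$,
$$P(\{2,5\})=A_0\times M\times A_1\times A_1\times M\times A_0 .$$

**Lemma 3.** *Let $(M,A_0,A_1)$ be extendable. Let $\mathcal F$ be a family of $k$-element subsets of $[m]$ such that*
$$|h_X(i)-h_Y(i)|\le1\quad\text{for all }X,Y\in\mathcal F\text{ and all }i\in[m]\text{ divisible by }3. \tag{$*$}$$
*Then $\bigcup_{X\in\mathcal F}P(X)$ is a cap of size $|\mathcal F|\,|M|^k\,|A_0|^{m-k}$.*

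*Proof.* Suppose that $x+y+z=0$, where $x\in P(X)$, $y\in P(Y)$, $z\in P(Z)$ and $X,Y,Z\in\mathcal F$. It suffices to show that $X=Y=Z$. Indeed, each box is a cap, so the union is then a cap. The case $x=y=z$ shows that the boxes are disjoint, which gives the size.

Call a position *private* if it belongs to exactly one of $X,Y,Z$. By (E1), no position belongs to exactly two of them. So only private positions contribute to the differences between $h_X,h_Y,h_Z$, and the three sets have equally many private positions. By (E2),

> (†) if $i$ is a private position of one set, then the counts $h(i)$ of the other two sets have the same parity.

Suppose that the sets are not all equal, so that each has a private position. Name them so that the first private positions of $X$, $Y$, $Z$ occur in this order. Let $p$ be that of $Y$, and let $q>p$ be that of $Z$.

Let $e\ge1$ be the number of private positions of $X$ before $p$. Then $e=h_X(p)-h_Z(p)$, so $e$ is even by (†). Since $Z$ has no private position before $q$,
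$$h_X(i)-h_Z(i)\ge e\ge2\qquad\text{for }p-1\le i\le q-1 .$$
By $(*)$, this range contains no multiple of $3$, which forces $q=p+1$. But then $h_X(q)-h_Y(q)=e-1$ is odd, contradicting (†) at $q$. ∎

## 3. The starting triple

**Lemma 4** ([1, 2]). *There is an extendable triple in $\mathbb F_3^6$ with $|M|=12$ and $|A_0|=|A_1|=112$.*

*Proof.* Index the coordinates by $\mathbb Z_5\cup\{\infty\}$. Colour the ten $3$-sets
$$\{\infty,i,i+1\},\qquad \{i,i+1,i+3\}\qquad(i\in\mathbb Z_5)$$
red, and the other ten $3$-sets blue. We need two facts about this colouring.

1. *Complementary $3$-sets have different colours.* Up to translation, the red sets are $\infty01$ and $013$. Their complements $234$ and $\infty24$ are blue.
2. *Every $4$-set contains exactly two $3$-sets of each colour.* By fact 1, it is enough to check that every pair lies in exactly two red sets. Up to translation, the pairs are $\infty0$ (in $\infty01$ and $\infty40$), $01$ (in $\infty01$ and $013$), and $02$ (in $230$ and $402$).

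The *weight* of a vector is the size of its support. Give each vector of weight $3$ the colour of its support. Let $R$ be the set of vectors in $\{\pm1\}^6$ with an even number of entries $-1$, and put
$$M=\{\text{vectors of weight }1\},\qquad A_0=R\cup\{\text{red vectors}\},\qquad A_1=R\cup\{\text{blue vectors}\}.$$
Then $|M|=12$ and $|A_0|=|A_1|=32+10\cdot8=112$.

Consider three vectors of $M\cup A_0\cup A_1$ that sum to zero and are not all equal. Each support lies in the union of the other two. The supports are not all equal, since three nonzero elements of $\mathbb F_3$ sum to zero only when they coincide. These remarks exclude the weights $(1,1,1)$, $(1,1,3)$, $(1,1,6)$, $(1,3,6)$ and $(6,6,6)$.

Two vectors of $R$ agree in an even number of coordinates, so their sum has even weight. This excludes $(1,6,6)$ and $(3,6,6)$. Three cases remain.

- **Weights $(3,3,6)$.** The two $3$-sets are complementary, so both colours occur.
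- **Weights $(3,3,3)$.** The supports are distinct, since if two were equal then all three would be. They cover each point of their union at least twice, so they lie in a $4$-set. Again both colours occur.
- **Weights $(1,3,3)$.** The symmetric difference of the two $3$-sets has even size and has at most one element. So they coincide and have the same colour.

In none of these cases do all three vectors lie in $A_0$, or all in $A_1$, and in none do two lie in $M$. Hence $M,A_0,A_1$ are caps and (E1) holds. Only the last case involves $M$, and there the other two vectors are both red or both blue. This gives (E2). ∎

## 4. Proof of Theorem 2

We start from the triple of Lemma 4 and apply Lemma 3 twice.

**Step 1.** The five one-element subsets of $[5]$ satisfy $(*)$ trivially. Hence
$$B=\bigcup_{i=1}^5B_i,\qquad\text{where } B_i=A_0^{\,i-1}\times M\times A_1^{\,5-i},$$
is a cap in $\mathbb F_3^{30}$ of size $5\cdot12\cdot112^4=\frac{15}{28}\cdot112^5$.

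The triple $(B,A_0^5,A_1^5)$ is again extendable. The $i$th factor shows that neither $B_i+A_0^5+A_1^5$ nor $B_i+B_i+A_c^5$ contains $0$. For $i<j$, the $i$th and $j$th factors of $B_i+B_j+A_c^5$ are
$$M+A_0+A_c\qquad\text{and}\qquad A_1+M+A_c.$$
One of these is $M+A_0+A_1$, which does not contain $0$.

**Step 2.** Consider the sets $X\subseteq[3r]$ with
$$h_X(3j)\in\{j,\,j+1\}\qquad\text{for }j=1,\dots,r.$$
Any family of such sets satisfies $(*)$. Let $a_r$ be the number of them of size $r$, and $b_r$ the number of size $r+1$. From three further positions we can choose zero, one or two elements in $1$, $3$ or $3$ ways respectively. Therefore
$$a_{r+1}=3a_r+b_r,\qquad b_{r+1}=3a_r+3b_r,\qquad (a_0,b_0)=(1,0).$$
The matrix of this recurrence has eigenvalues $3\pm\sqrt3$. Since $a_0=1$ and $a_1=3$,
$$a_r=\tfrac12\left((3+\sqrt3)^r+(3-\sqrt3)^r\right)>\tfrac12(3+\sqrt3)^r .$$

Apply Lemma 3 to the triple $(B,A_0^5,A_1^5)$ and the $a_r$ sets of size $r$. We obtain a cap in $\mathbb F_3^{90r}$ of size
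$$a_r\,|B|^r\,(112^5)^{2r}=a_r\left(\tfrac{15}{28}\right)^r112^{15r}>\tfrac12\,\theta^r\,112^{15r}.\qquad∎$$

## 5. Proof of Theorem 1

**Dimension 56232.** We have $56232=90\cdot624+6\cdot12$. Take the cap of Theorem 2 with $r=624$ and form its product with $A_0^{12}$. This is a cap in $\mathbb F_3^{56232}$ of size greater than $\frac12\theta^{624}\,112^{9372}$.

Since $\theta>2.53$, we have $\theta^5>102$ and $\theta^4>20$. Thus
$$\tfrac12\theta^{624}=\tfrac12\theta^4(\theta^5)^{124}>1.02^{124}\cdot10^{249}.$$

To compare this with $T$, put $u=330\,(72/112)^4$. Then $u<56.4$, so $u^4<1.02\cdot10^7$ and $u^3<2\cdot10^5$. Since $\binom{11}7=330$ and $572=4\cdot143$,
$$\frac{T}{112^{9372}}=\frac{37\cdot142}{330^2}\,u^{143}<\frac1{20}\,u^3(u^4)^{35}<1.02^{35}\cdot10^{249}.$$
So our cap has more than $T$ points. Any subset of exactly $T$ points is a cap of the required size.

**All large dimensions.** Let $\gamma=112^{1/6}\theta^{1/90}$. The inequalities above give
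$$\gamma^{56232}>112^{9372}\,\theta^{624}>T,$$
so $\gamma>T^{1/56232}$. For $n\ge90$, take $r=\lfloor n/90\rfloor$ in Theorem 2 and pad with zero coordinates. This gives a cap in $\mathbb F_3^n$ of size greater than $\frac12\gamma^{\,n-89}$, which exceeds $T^{n/56232}$ for all large $n$. ∎

## References

1. A. R. Calderbank and P. C. Fishburn, *Maximal three-independent subsets of $\{0,1,2\}^n$*, Des. Codes Cryptogr. **4** (1994), 203–211.
2. Y. Edel, *Extensions of generalized product caps*, Des. Codes Cryptogr. **31** (2004), 5–14.
3. F. Tyrrell, *New lower bounds for cap sets*, Discrete Analysis 2023:20; arXiv:2209.10045.
4. B. Romera-Paredes et al., *Mathematical discoveries from program search with large language models*, Nature **625** (2024), 468–475.
5. Y. Zhai et al., *X-evolve: Solution space evolution powered by large language models*, preprint (2025).
6. Z. Lu, *A constructive lower bound for the growth constant of ternary cap sets*, arXiv:2611.30110 (2026).
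7. J. S. Ellenberg and D. Gijswijt, *On large subsets of $\mathbb F_q^n$ with no three-term arithmetic progression*, Ann. of Math. **185** (2017), 339–343.
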